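\documentclass[a4paper]{article}
\usepackage{latexsym,amsmath,amsthm,amssymb,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\g}{\mathfrak{g}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\def\BL{{\bf BL}}

\begin{document}

\title{A second order criterion for Brascamp-Lieb inequalities,\\
with applications to Haar matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Brascamp-Lieb inequalities for the invariant measure of a diffusion on a compact manifold follow from a pointwise inequality for the operator $\Gamma_2$. On a compact Lie group, a decomposition of the identity in the tensor square of the Lie algebra then yields a correlation inequality for functions with both left and right invariances. This answers a question of Barthe, Cordero-Erausquin, Ledoux and Maurey. In particular, disjoint submatrices of a Haar orthogonal matrix satisfy H\"older's inequality with the optimal exponent $4$, whatever their number and shapes. The same argument improves the Bakry-\'Emery bound on the logarithmic Sobolev constant of every compact simple Lie group by a factor larger than $1.26$.
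\end{abstract}

\tableofcontents

\section{Introduction}

Let $(E,\mu)$ be a probability space, let $T_1,\ldots,T_m$ be maps defined on $E$, and let $c_1,\ldots,c_m>0$. We are concerned with the inequality
\begin{equation}\label{eq:BL}
\int\prod_{i=1}^m g_i^{c_i}\,d\mu\le\prod_{i=1}^m\Big(\int g_i\,d\mu\Big)^{c_i},
\end{equation}
where each $g_i$ is a non-negative function of $T_i$. It always holds when $\sum c_i\le1$, and larger exponents express that the $T_i$ are close to being independent. Two models are the geometric Brascamp-Lieb inequality \cite{BrL,Ball}, for orthogonal projections of a Gaussian vector, and Finner's theorem \cite{F}, for blocks of independent variables. In the latter, it is enough that the blocks containing any given variable have total weight at most one.

Carlen, Lieb and Loss \cite{CLL1,CLL2} proved \eqref{eq:BL} with $c_i=1/2$ for the coordinates of a random point of the sphere and of a random permutation. Their heat flow method, which also governs the Euclidean theory \cite{BCCT}, was extended in \cite{BCM}, and was given its general form by Barthe, Cordero-Erausquin, Ledoux and Maurey \cite{BCLM}. For a diffusion which commutes with the $T_i$ and has carr\'e du champ $\Gamma$, their criterion is the \emph{\BL-condition}
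\begin{equation}\label{eq:BL1}
\Gamma\Big(\sum_i c_iF_i\Big)\le\sum_i c_i\,\Gamma(F_i),\qquad F_i\ \text{a function of }T_i .
\end{equation}
More recently, Bristiel and Caputo \cite{BC} found the optimal exponents for symmetric families of blocks of a permutation. Caputo and Salez \cite{CS} gave a coupling criterion which needs no commutation, and which recovers the exponents of \cite{BCLM} for permutations and spheres. Like \eqref{eq:BL1}, it rests on the contraction of first derivatives.

On a compact Lie group with Lie algebra $\g$, condition \eqref{eq:BL1} is well suited to functions which are invariant on one side, such as functions of some columns of an orthogonal matrix. For two-sided invariances, and in particular for functions of submatrices, the authors of \cite{BCLM} obtain in general no more than what H\"older's inequality and the one-sided results give. They ask for better inequalities in \cite[\S3.2.2]{BCLM}.

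We answer this question for all compact connected Lie groups. Suppose that $g_i$ is invariant under a subgroup $H_i$ on the left and under a subgroup $K_i$ on the right. Let $\Pi_{H}$ denote the orthogonal projection of $\g$ onto the orthogonal complement of the Lie algebra of $H$. Theorem~\ref{th:lie} states that \eqref{eq:BL} holds for the Haar measure as soon as
\begin{equation}\label{eq:tensor}
\sum_{i=1}^m c_i\,\Pi_{H_i}\otimes\Pi_{K_i}\le\Id_{\g\otimes\g}.
\end{equation}
The Lie group theorem of \cite{BCLM} is the case where all the $H_i$ are trivial. For a Haar distributed matrix $U$ in $SO(n)$, $U(n)$ or $Sp(n)$, we deduce an analogue of Finner's theorem. Inequality \eqref{eq:BL} holds for functions of submatrices $U_{I_i\times J_i}$ whenever the submatrices which meet any given $2\times2$ submatrix have total weight at most one. Thus, for disjoint rectangles $I_i\times J_i$,
\begin{equation}\label{eq:four}
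\int\prod_{i=1}^m g_i(U_{I_i\times J_i})\,d\mu(U)\le\prod_{i=1}^m\Big(\int g_i(U_{I_i\times J_i})^4\,d\mu(U)\Big)^{1/4},
\end{equation}
and the exponent $4$ is optimal on $SO(n)$. These results cannot be reached through \eqref{eq:BL1} for the heat semigroup. We exhibit submatrices for which \eqref{eq:BL} holds with $c_i=1/8$, while \eqref{eq:BL1} requires equal exponents to be at most $1/\sqrt n$.

The proof goes through a general principle: in \eqref{eq:BL1}, one may replace $\Gamma$ by the iterated operator $\Gamma_2$ of Bakry and \'Emery \cite{BE}. We do not show that any quantity is monotone along the semigroup. Instead we consider an extremal density for the dual entropy inequality, and prove that the semigroup is an unstable direction at that density, unless it is constant. The use of extremal functions for such inequalities goes back to Rothaus \cite{R}. In \cite{CMS,CS}, the Euler-Lagrange equation is combined with a Lipschitz contraction, and in \cite{DEL} flows are used to select test functions at critical points. What is added here is the comparison of the second variation with a pointwise inequality for $\Gamma_2$.

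The principle is already of interest for a single function. On a compact simple Lie group of dimension $N$ and Ricci curvature $\rho$, the Bakry-\'Emery theorem bounds the logarithmic Sobolev constant from below by $\rho$. The refinements known to us gain only a factor $1+O(1/N)$, see \cite{BE,R,SC}. We obtain the lower bound $\frac{3+\sqrt{21}}6\,\rho$ in every dimension. Hence Ricci curvature does not give the right constant in the concentration of measure on $SO(n)$ or $SU(n)$, even asymptotically.

The criterion is proved in Section~\ref{sec:abs}. Section~\ref{sec:ex} gives its geometric meaning on a manifold, then treats Lie groups and submatrices, and discusses optimality. Logarithmic Sobolev inequalities are the subject of Section~\ref{sec:lsi}.

\section{The abstract argument: extremal densities and the $\BL_2$-condition}\label{sec:abs}

Let $E$ be a compact connected Riemannian manifold without boundary, and let $d\mu=e^{-V}dx$ be a probability measure with $V$ smooth. The operator $L=\Delta-\nabla V\cdot\nabla$ generates a Markov semigroup $(P_t)_{t\ge0}$ which is symmetric with respect to $\mu$. For $t>0$ its kernel is smooth and positive. We set
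$$\Gamma(F)=|\nabla F|^2,\qquad \Gamma_2(F)=\tfrac12L\Gamma(F)-\Gamma(F,LF),$$
and $\Ent(f)=\int f\log f\,d\mu$ for a probability density $f$. Recall that $\int\Gamma_2(F)\,d\mu=\int(LF)^2d\mu$. For a smooth positive density $h$, one has the classical formulas (see \cite{BE} or \cite[Chapter~5]{BGL})
\begin{equation}\label{eq:deriv}
\frac{d}{dt}\Big|_{t=0}\Ent(P_th)=-\int h\,\Gamma(\log h)\,d\mu,\qquad
\frac{d^2}{dt^2}\Big|_{t=0}\Ent(P_th)=2\int h\,\Gamma_2(\log h)\,d\mu .
\end{equation}

As in \cite{BCLM}, the measurable maps $T_1,\ldots,T_m$ are assumed to \emph{commute} with the semigroup: $P_t$ sends bounded functions of $T_i$ to functions of $T_i$, up to null sets. We write $f_i$ for the conditional expectation of $f$ given $T_i$. Since $P_t$ is symmetric, $(P_tf)_i=P_t(f_i)$. Let $\mathcal A_i$ be the algebra of smooth functions on $E$ which are functions of $T_i$. It is stable under $P_t$ and $L$, hence also under $\Gamma$ and $\Gamma_2$.

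Throughout this section we fix $\lambda\ge0$ such that the quadratic operator
$$Q=\Gamma_2+\lambda\Gamma$$
is pointwise non-negative. By Bochner's formula, every large enough $\lambda$ has this property.

\begin{definition}
The family $\{c_i,T_i\}$ satisfies the \emph{$\BL_2$-condition} if, for all $F_i\in\mathcal A_i$ and at every point of $E$,
\begin{equation}\label{eq:BL2}
Q\Big(\sum_{i=1}^m c_iF_i\Big)\le\sum_{i=1}^m c_i\,Q(F_i).
\end{equation}
\end{definition}

We begin with a statement in which the marginals are regularized by the semigroup.

\begin{theorem}\label{th:abs}
Let $s>0$. Assume that for all $F_i\in\mathcal A_i$,
\begin{equation}\label{eq:BL2s}
Q\Big(\sum_{i=1}^m c_i\,P_sF_i\Big)\le\sum_{i=1}^m c_i\,P_s\big(Q(F_i)\big).
\end{equation}
Then every probability density $f$ satisfies $\sum_{i=1}^m c_i\,\Ent(P_sf_i)\le\Ent(f)$.
\end{theorem}

\begin{proof}
Fix $\theta\in(0,1)$. It is enough to show that the functional
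$$\Phi(f)=\theta\sum_{i=1}^m c_i\,\Ent(P_sf_i)-\Ent(f)$$
is non-positive on probability densities.

\smallskip
\emph{Existence of a maximizer.} The functions $P_sf_i$ lie between the minimum and the maximum of the kernel of $P_s$, so the first term of $\Phi$ is bounded. A maximizing sequence therefore has bounded entropy. It is uniformly integrable, and a subsequence converges weakly in $L^1(\mu)$ to a density $f$. Along this subsequence the conditional expectations converge weakly, so their images by $P_s$ converge pointwise and boundedly. As entropy is weakly lower semicontinuous, $f$ maximizes $\Phi$.

\smallskip
\emph{The Euler-Lagrange equation.} Set
$$G_i=\log P_sf_i\in\mathcal A_i,\qquad F=\theta\sum_{i=1}^m c_i\,P_sG_i .$$
For any density $h$, Jensen's inequality gives
$$\Ent(P_sh_i)\ge\int (P_sh_i)\,G_i\,d\mu=\int h\,P_sG_i\,d\mu ,$$
with equality when $h=f$. Thus $\Phi(h)\ge\int hF\,d\mu-\Ent(h)$, with equality when $h=f$. It follows that $f$ also maximizes $h\mapsto\int hF\,d\mu-\Ent(h)$, that is,
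\begin{equation}\label{eq:EL}
f=\frac{e^F}{\int e^Fd\mu}.
\end{equation}
In particular $f$ is smooth and positive.

\smallskip
\emph{The second variation.} The function $\varphi(t)=\Phi(P_tf)$ is smooth on $[0,\infty)$ and is maximal at $t=0$. By \eqref{eq:EL},
$$\varphi'(0)=\int Lf\,(F-\log f)\,d\mu=0 .$$
Consequently $\varphi''(0)\le0$. We now compute both derivatives with \eqref{eq:deriv}, applied to $h=f$ and to $h=P_sf_i$. This is possible because $P_s\big((P_tf)_i\big)=P_t(P_sf_i)$. We get
\begin{equation}\label{eq:second}
0\ge\tfrac12\varphi''(0)-\lambda\varphi'(0)=\theta S-\int f\,Q(F)\,d\mu,
\qquad\text{where}\quad S=\sum_{i=1}^m c_i\int (P_sf_i)\,Q(G_i)\,d\mu .
\end{equation}
Since $Q(G_i)$ is a function of $T_i$, we also have $S=\sum_i c_i\int f\,P_s(Q(G_i))\,d\mu$. Hence \eqref{eq:BL2s} yields
$$\int f\,Q(F)\,d\mu\le\theta^2S .$$
Together with \eqref{eq:second}, this gives $\theta S\le\theta^2S$. As $Q\ge0$, we conclude that $S=0$ and that each $Q(G_i)$ vanishes identically. Then
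$$\int(LG_i)^2d\mu+\lambda\int\Gamma(G_i)\,d\mu=\int Q(G_i)\,d\mu=0,$$
so $G_i$ is constant. By \eqref{eq:EL}, $f=1$, and the maximum of $\Phi$ is $0$.
\end{proof}

In order to let $s$ tend to $0$, we need a mild estimate on the semigroup: for some $C\ge0$, all smooth $F$ and all $s\ge0$,
\begin{equation}\label{eq:reg}
Q(P_sF)\le e^{Cs}P_s\big(Q(F)\big).
\end{equation}
We shall see that it holds on every $E$ when $\lambda$ is large, and on Lie groups when $\lambda=0$.

\begin{corollary}\label{cor:BL}
Assume \eqref{eq:reg} and the $\BL_2$-condition. Then every probability density $f$ satisfies
\begin{equation}\label{eq:ent}
\sum_{i=1}^m c_i\,\Ent(f_i)\le\Ent(f),
\end{equation}
and the Brascamp-Lieb inequality \eqref{eq:BL} holds.
\end{corollary}

\begin{proof}
Let $c_i'=e^{-Cs}c_i$. By \eqref{eq:BL2} and \eqref{eq:reg},
$$Q\Big(\sum_i c_i'P_sF_i\Big)\le e^{-2Cs}\sum_i c_i\,Q(P_sF_i)\le\sum_i c_i'\,P_s\big(Q(F_i)\big).$$
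Theorem~\ref{th:abs} applies with the coefficients $c_i'$. Letting $s\to0$ and using the lower semicontinuity of entropy, we obtain \eqref{eq:ent}.

The passage to \eqref{eq:BL} is the duality of \cite{CC}. By monotone approximation we may assume that the $\log g_i$ are bounded. Let $Z=\int\prod g_i^{c_i}d\mu$ and $f=Z^{-1}\prod g_i^{c_i}$. Then
\begin{align*}
\log Z&=\sum_i c_i\int f_i\log g_i\,d\mu-\Ent(f)\\
&\le\sum_i c_i\Big(\Ent(f_i)+\log\int g_i\,d\mu\Big)-\Ent(f)\ \le\ \sum_i c_i\log\int g_i\,d\mu .\qedhere
\end{align*}
\end{proof}

\begin{remark}
Condition \eqref{eq:BL1} is equivalent to the validity of \eqref{eq:BL} for all the measures $P_t(\cdot)(x)$, and it implies the superadditivity of Fisher information \cite{BCLM}. The $\BL_2$-condition is a criterion for the invariant measure only. Proposition~\ref{prop:fail} will show that the local inequalities may fail under it. We do not know whether it implies the inequality for Fisher information.
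\end{remark}

\section{Examples}\label{sec:ex}

We shall use several times the following elementary fact. If $\Pi_i$ are the orthogonal projections onto subspaces $\mathcal E_i$ of a Euclidean space, then
\begin{equation}\label{eq:frame}
\sum_i c_i\Pi_i\le\Id\quad\Longleftrightarrow\quad\Big|\sum_i c_iv_i\Big|^2\le\sum_i c_i|v_i|^2\ \text{ for all }v_i\in\mathcal E_i .
\end{equation}
Indeed, the two sides say that the map $v\mapsto(\sqrt{c_i}\,\Pi_iv)_i$ and its adjoint are contractions.

\subsection{Riemannian manifolds}

Choose $\lambda\ge0$ so that the tensor $A=\Ric+\nabla^2V+\lambda\,\Id$ is positive definite everywhere. Bochner's formula reads
$$Q(F)=|\nabla^2F|^2+A(\nabla F,\nabla F).$$
So $Q$ is a Euclidean structure on the space $\mathcal J_x$ of pairs $(\nabla F(x),\nabla^2F(x))$. Let $\mathcal J_i(x)\subset\mathcal J_x$ be the subspace of the pairs which come from functions $F\in\mathcal A_i$.

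\begin{proposition}\label{prop:jets}
If the orthogonal projections onto these subspaces satisfy
$$\sum_{i=1}^m c_i\,\Pi_{\mathcal J_i(x)}\le\Id_{\mathcal J_x}\qquad\text{for all }x\in E,$$
then \eqref{eq:BL} and \eqref{eq:ent} hold.
\end{proposition}

\begin{proof}
By \eqref{eq:frame}, the hypothesis is the $\BL_2$-condition, and it remains to check \eqref{eq:reg}. Let $L$ act on tensors through the Levi-Civita connection. By the Ricci identities and compactness,
$$L\nabla F-\nabla LF=O(|\nabla F|),\qquad L\nabla^2F-\nabla^2LF=O(|\nabla F|+|\nabla^2F|).$$
The derivatives of $A$ are bounded, and $Q(F)$ is comparable to $|\nabla F|^2+|\nabla^2F|^2$. Therefore
$$LQ(F)-2Q(F,LF)\ge-C\,Q(F)$$
for some constant $C$. This says that $t\mapsto e^{Ct}P_t\big(Q(P_{s-t}F)\big)$ is non-decreasing on $[0,s]$, which gives \eqref{eq:reg}.
\end{proof}

\begin{remark}
When the $T_i$ are submersions, the first order criterion is a limiting case of Proposition~\ref{prop:jets}. Let $p_i$ be the projection onto the orthogonal complement of $\ker DT_i$, so that \eqref{eq:BL1} means $\sum c_ip_i\le\Id$. Then $\sum c_i\,p_i\otimes p_i\le\Id$, and $\nabla^2F_i=p_i(\nabla^2F_i)p_i+O(|\nabla F_i|)$ for $F_i\in\mathcal A_i$. Hence, for every $\delta>0$,
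$$\Gamma_2\Big(\sum_i c_iF_i\Big)\le(1+\delta)\sum_i c_i\Gamma_2(F_i)+C_\delta\sum_i c_i\Gamma(F_i).$$
Together with \eqref{eq:BL1}, this gives the $\BL_2$-condition for the coefficients $c_i/(1+\delta)$ as soon as $\delta\lambda\ge C_\delta$.
\end{remark}

\subsection{Compact Lie groups}

Let $G$ be a compact connected Lie group with a bi-invariant Riemannian metric, Lie algebra $\g$ and Haar probability measure $\mu$. For a closed subgroup $H$ with Lie algebra $\mathfrak h$, recall that $\Pi_H$ is the orthogonal projection onto $\mathfrak h^\perp$.

\begin{theorem}\label{th:lie}
Let $H_i,K_i$ be closed subgroups of $G$ and let $c_i>0$, $i=1,\ldots,m$. Assume that
$$\sum_{i=1}^m c_i\,\Pi_{H_i}\otimes\Pi_{K_i}\le\Id_{\g\otimes\g}.$$
If $g_i:G\to\R^+$ satisfies $g_i(hxk)=g_i(x)$ for all $h\in H_i$, $x\in G$ and $k\in K_i$, then
$$\int_G\prod_{i=1}^m g_i^{c_i}\,d\mu\le\prod_{i=1}^m\Big(\int_G g_i\,d\mu\Big)^{c_i}.$$
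The entropy inequality \eqref{eq:ent} also holds, with $f_i$ the average of $f$ under $H_i\times K_i$.
\end{theorem}

\begin{proof}
We take $L=\Delta$, $\lambda=0$ and $T_i(x)=H_ixK_i$. These maps commute with the heat semigroup because left and right translations are isometries. For $A\in\g$, set
$$X_AF(x)=\frac d{dt}\Big|_{t=0}F(e^{tA}x),\qquad Y_AF(x)=\frac d{dt}\Big|_{t=0}F(xe^{tA}).$$
Every $X_A$ commutes with every $Y_B$, and all these fields commute with $\Delta$. Write $X_a,Y_a$ for the fields attached to an orthonormal basis of $\g$. Both families are orthonormal frames, so
$$\Gamma(F)=\sum_a(X_aF)^2=\sum_b(Y_bF)^2 .$$
Using first the second expression and then the first one, we find
\begin{equation}\label{eq:mixed}
\Gamma_2(F)=\sum_b\Big(\tfrac12\Delta\big((Y_bF)^2\big)-Y_bF\,\Delta Y_bF\Big)=\sum_b\Gamma(Y_bF)=\sum_{a,b}(X_aY_bF)^2 .
\end{equation}
In other words $\Gamma_2(F)=|\mathcal MF|^2$, where $\mathcal MF(x)\in\g\otimes\g$ is the bilinear form $(A,B)\mapsto X_AY_BF(x)$.

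In particular $\Gamma_2\ge0$. Since $\mathcal M(P_sF)=P_s(\mathcal MF)$, Jensen's inequality gives \eqref{eq:reg} with $C=0$.

Now let $F_i\in\mathcal A_i$. Then $X_AF_i=0$ for $A\in\mathfrak h_i$ and $Y_BF_i=0$ for $B\in\mathfrak k_i$. Since $X_A$ and $Y_B$ commute, $X_AY_BF_i$ vanishes in both cases. So
$$\mathcal MF_i(x)\in\mathfrak h_i^\perp\otimes\mathfrak k_i^\perp\qquad\text{for every }x\in G .$$
The orthogonal projection onto this subspace is $\Pi_{H_i}\otimes\Pi_{K_i}$. By \eqref{eq:frame} and \eqref{eq:mixed}, the $\BL_2$-condition is satisfied, and Corollary~\ref{cor:BL} applies.
\end{proof}

The gradient of $F_i$ at $x$, translated to $\g$, lies in $\mathrm{Ad}_{x}^{-1}(\mathfrak h_i^\perp)\cap\mathfrak k_i^\perp$, a subspace which varies with $x$. The subspace which contains $\mathcal MF_i(x)$ does not depend on $x$. This is why second derivatives are the right tool for this problem.

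As a first example, suppose that all the subgroups contain the same maximal torus. Let $R_i$ and $R_i'$ be the sets of roots of $H_i$ and $K_i$. Then all the projections are diagonal in the root space decomposition, and \eqref{eq:tensor} becomes
$$\sum_{i\,:\ \alpha\notin R_i,\ \beta\notin R_i'}c_i\le1\qquad\text{for all roots }\alpha,\beta\text{ of }G .$$

\subsubsection{Calculations in the classical groups}

Let $G$ be $SO(n)$, $U(n)$ or $Sp(n)$, with $n\ge2$ and the scalar product $\mathrm{Re}\,\Tr(A^*B)$ on $\g$. For $I\subset\{1,\ldots,n\}$, let $\Fix(I)$ be the subgroup which fixes the basis vectors $e_a$, $a\in I$, and let $\Stab(I)$ be the subgroup which preserves their span. Let $\alpha=\{a,b\}$ be a pair of distinct indices. We call $\alpha$ \emph{active} for $\Fix(I)$ if it meets $I$, and \emph{active} for $\Stab(I)$ if it has exactly one element in $I$.

\begin{proposition}\label{prop:coord}
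Let each of the groups $H_i,K_i$ be of the form $\Fix(I)$ or $\Stab(I)$. Assume that for all pairs $\alpha,\beta$,
\begin{equation}\label{eq:pairs}
\sum\big\{c_i\;;\ \alpha\text{ is active for }H_i\text{ and }\beta\text{ is active for }K_i\big\}\le1 .
\end{equation}
Then the conclusions of Theorem~\ref{th:lie} hold.
\end{proposition}

\begin{proof}
For $a\le b$, let $\g_{ab}$ consist of the elements of $\g$ supported on the entries $(a,b)$ and $(b,a)$. Then $\g$ is the orthogonal sum of these spaces, and each of our projections acts on $\g_{ab}$ as $0$ or as the identity. For $a<b$, it is the identity exactly when $\{a,b\}$ is active. So the eigenvalue of $\sum c_i\Pi_{H_i}\otimes\Pi_{K_i}$ on $\g_\alpha\otimes\g_\beta$ is the sum in \eqref{eq:pairs}.

It remains to consider the diagonal spaces. A projection is the identity on a non-zero space $\g_{aa}$ only if it is that of $\Fix(I)$ with $a\in I$. Every pair containing $a$ is then active. Hence the eigenvalues which involve some $\g_{aa}$ are dominated by the previous ones.
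\end{proof}

A function of the submatrix $U_{I\times J}$ is invariant under $\Fix(I)$ on the left and $\Fix(J)$ on the right. For such functions, \eqref{eq:pairs} asks that the rectangles which meet any given $2\times2$ rectangle have total weight at most one. If a function depends only on $(U_{I\times J})^*U_{I\times J}$, we may replace $\Fix(I)$ by $\Stab(I)$. If it depends only on the singular values of $U_{I\times J}$, we may use $\Stab$ on both sides. Since a $2\times2$ rectangle has four entries, we get the following statement, which contains \eqref{eq:four}.

\begin{corollary}\label{cor:finner}
Let $U$ be Haar distributed in $SO(n)$, $U(n)$ or $Sp(n)$. Assume that
$$\sum_{i\,:\ (a,b)\in I_i\times J_i}c_i\le1\qquad\text{for every entry }(a,b).$$
Then for all non-negative functions $g_i$,
$$\mathbb E\prod_{i=1}^m g_i(U_{I_i\times J_i})^{c_i/4}\le\prod_{i=1}^m\big(\mathbb E\,g_i(U_{I_i\times J_i})\big)^{c_i/4}.$$
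\end{corollary}

For instance, suppose that each entry lies in at most $k$ of the rectangles, and that $\phi_i$ is a function of $U_{I_i\times J_i}$ with values in $[0,1]$. We apply the corollary with $c_i=1/k$ and $g_i=e^{4kt\phi_i}$, and then Hoeffding's lemma to each factor. Optimizing in $t$ gives, with no regularity assumption on the $\phi_i$,
$$\mathbb P\Big(\sum_{i=1}^m(\phi_i-\mathbb E\phi_i)\ge r\Big)\le e^{-r^2/(2km)},\qquad r\ge0 .$$

In the real case we now drop the restriction to coordinate subspaces. We write $p_V$ for the orthogonal projection onto a subspace $V\subset\R^n$, and $|\cdot|$ for the Hilbert-Schmidt norm.

\begin{proposition}\label{prop:geom}
Let $n\ge3$, let $V_i,W_i$ be subspaces of $\R^n$, and let $T_i(U)=p_{W_i}Up_{V_i}$ on $SO(n)$. Consider the condition
\begin{equation}\label{eq:kron}
\sum_{i=1}^m c_i\,p_{W_i}\otimes p_{V_i}\le\Id_{\R^n\otimes\R^n}.
\end{equation}
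It is necessary for \eqref{eq:BL} to hold with the exponents $c_i$, and it is sufficient for \eqref{eq:BL} to hold with the exponents $c_i/4$.
\end{proposition}

\begin{proof}
Let $\Fix(V)$ be the subgroup which fixes $V$ pointwise. For $A\in\g$ we have $\Pi_{\Fix(V)}A=A-p_{V^\perp}Ap_{V^\perp}$, and so
$$|\Pi_{\Fix(V)}A|^2=2|p_VA|^2-|p_VAp_V|^2\le2|p_VA|^2 .$$
Thus $\Pi_{\Fix(V)}\le2\,p_V\otimes\Id$ as quadratic forms on $\g\subset\R^n\otimes\R^n$. Inequalities between non-negative forms can be tensorized. Hence, on $\g\otimes\g$,
$$\sum_i\frac{c_i}4\,\Pi_{\Fix(W_i)}\otimes\Pi_{\Fix(V_i)}\le\sum_i c_i\,p_{W_i}\otimes\Id\otimes p_{V_i}\otimes\Id .$$
Under \eqref{eq:kron} the right-hand side is at most the identity, and Theorem~\ref{th:lie} gives the sufficiency.

Conversely, apply \eqref{eq:BL} to $g_i(U)=\exp(t\langle M_i,U\rangle)$, where $M_i=p_{W_i}M_ip_{V_i}$. For $n\ge3$, the variable $\langle M,U\rangle$ has mean $0$ and variance $|M|^2/n$. The terms in $t^2$ give $|\sum c_iM_i|^2\le\sum c_i|M_i|^2$, which is \eqref{eq:kron} by \eqref{eq:frame}.
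\end{proof}

So, for submatrices, linear functions determine the admissible exponents up to a factor $4$.

\subsubsection{Optimality, and comparison with the first order condition}

We do not claim that \eqref{eq:pairs} is always necessary. It is however sharp in the following situation.

\begin{proposition}
In Proposition~\ref{prop:coord}, let $G=SO(n)$. Assume that there is a permutation $\pi$ such that equality holds in \eqref{eq:pairs} for $(\pi(\beta),\beta)$, for every pair $\beta$. Then \eqref{eq:BL} fails for the exponents $tc_i$ whenever $t>1$, even with an additional constant factor.
\end{proposition}

\begin{proof}
Choose $U_0\in SO(n)$ with $U_0e_b=\pm e_{\pi(b)}$ for all $b$. The tangent space at $U_0$ of the compact submanifold $H_iU_0K_i$, translated to $\g$, is $\mathrm{Ad}_{U_0}^{-1}\mathfrak h_i+\mathfrak k_i$. Its codimension $d_i$ is the number of pairs $\beta$ such that $\pi(\beta)$ is active for $H_i$ and $\beta$ is active for $K_i$. By hypothesis $\sum c_id_i=\binom n2=\dim G$.

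Let $g_i$ be the indicator function of the $\delta$-neighborhood of $H_iU_0K_i$. As $\delta\to0$, its integral is of order $\delta^{d_i}$. All the $g_i$ are equal to $1$ on a ball of measure of order $\delta^{\dim G}$. Hence \eqref{eq:BL} with the exponents $tc_i$ forces $t\le1$.
\end{proof}

For $n\ge3$, the functions invariant under $\Fix(\{a\})$ on the left and $\Fix(\{b\})$ on the right are exactly the functions of the entry $U_{ab}$. Taking all the $n^2$ entries with $c_i=1/4$, we see that the constant $4$ cannot be lowered in \eqref{eq:four}, in Corollary~\ref{cor:finner} or in Proposition~\ref{prop:geom}. Similarly, the six off-diagonal entries of a matrix in $SO(3)$ satisfy \eqref{eq:BL} with $c_i=1/3$, and a cyclic permutation shows that this is optimal.

Condition \eqref{eq:pairs} also makes sense on the symmetric group, where it follows from the discrete criterion of \cite{BCLM} that it implies \eqref{eq:BL}. The reason is that multiplying by a transposition on the left amounts to multiplying by another transposition on the right. Rotations in coordinate planes have no such property, and the first order method breaks down on $SO(n)$.

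\begin{proposition}\label{prop:fail}
Let $q$ be a prime and $n=q^2$. There are $n$ submatrices on $SO(n)$ for which \eqref{eq:BL} holds with all exponents equal to $1/8$, whereas the \BL-condition \eqref{eq:BL1} for the heat semigroup implies $\sum c_i\le\sqrt n$.
\end{proposition}

\begin{proof}
Index the rows by the lines $y=ax+b$ of $\mathbb F_q^2$, and the columns by the parabolas $y=x^2+ax+b$. For a point $z\in\mathbb F_q^2$, let $I_z$ and $J_z$ be the sets of lines and of parabolas through $z$. A line and a parabola have at most two common points, so each entry lies in at most two of the rectangles $I_z\times J_z$. Corollary~\ref{cor:finner} gives the exponent $1/8$.

Let $w_z$ and $v_z$ be the unit vectors proportional to the indicators of $I_z$ and $J_z$. Two distinct points lie on exactly one line and one parabola if their abscissas differ, and on none otherwise. So the families $(v_z)$ and $(w_z)$ have the same Gram matrix. For each $x$, the sum $\sum_yv_{(x,y)}$ is the same multiple of the unit vector $v$ with constant positive coordinates. Therefore the $v_z$ span a proper subspace, which contains $v$. We may thus choose $U_0\in SO(n)$ with $U_0v_z=w_z$ for all $z$, and a unit vector $e$ orthogonal to all the $v_z$.

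The function $F_z(U)=\langle w_z,Uv_z\rangle$ depends only on $U_{I_z\times J_z}$. Its gradient at $U$, translated to $\g$, is the antisymmetric part of $U^Tw_zv_z^T$. Take $U=U_0e^{tA}$ with $A=ev^T-ve^T$. Since $\langle v,v_z\rangle=q^{-1/2}$, we have $Av_z=q^{-1/2}e$, and this gradient equals
$$-\frac t{2\sqrt q}\,\big(ev_z^T-v_ze^T\big)+O(t^2).$$
Letting $t\to0$ in \eqref{eq:BL1} gives $|\sum c_zv_z|^2\le\sum c_z$. On the other hand,
$$\Big|\sum_z c_zv_z\Big|^2\ge\Big\langle v,\sum_z c_zv_z\Big\rangle^2=\frac1q\Big(\sum_z c_z\Big)^2 .$$
Hence $\sum c_z\le q$.
\end{proof}

\begin{remark}
The product form of the projections in \eqref{eq:kron} is essential. Consider the matrices $M_j=e_je_j^T+\frac1n\Id$, $j=1,\ldots,n$. Their Gram matrix is $(\delta_{jl}+3/n)$, so the projections onto the lines $\R M_j$ add up to at most $4\,\Id$. But each function $\langle M_j,U\rangle$ has its unique maximum on $SO(n)$ at the identity, and this maximum is non-degenerate. Testing \eqref{eq:BL} on small superlevel sets of these functions forces $\sum c_j\le1$.
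\end{remark}

\subsubsection{Passing to quotients}

The first $k$ columns of a Haar matrix form a uniform orthonormal frame, so Corollary~\ref{cor:finner} holds on Stiefel manifolds. A two-sided quotient gives a statement in convex geometry. For $n\ge p+q$, the $p\times q$ corner of a Haar matrix in $SO(n)$ has a density proportional to $\det(\Id-x^Tx)^{(n-p-q-1)/2}$ on the unit ball of the operator norm \cite[Chapter~7]{E}. Choosing $n=p+q+1$, we obtain the following.

\begin{corollary}
Let $X$ be uniformly distributed on the set of real $p\times q$ matrices of operator norm at most one. If the rectangles $I_i\times J_i$ which contain any given entry have total weight at most one, then for all non-negative functions $g_i$,
$$\mathbb E\prod_{i=1}^m g_i(X_{I_i\times J_i})^{c_i/4}\le\prod_{i=1}^m\big(\mathbb E\,g_i(X_{I_i\times J_i})\big)^{c_i/4}.$$
\end{corollary}

\section{Logarithmic Sobolev inequalities}\label{sec:lsi}

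We return to the setting of Section~\ref{sec:abs} with a single map, the identity of $E$. Theorem~\ref{th:abs} then says that a contraction of second derivatives implies a contraction of entropy. To state the infinitesimal form of this fact, we use the next iterated gradient, studied in \cite{L}:
$$\Gamma_3(F)=\tfrac12L\Gamma_2(F)-\Gamma_2(F,LF).$$

\begin{proposition}\label{prop:G3}
Let $\lambda\ge0$ and $\alpha>0$. Assume that, for all smooth $F$,
$$\Gamma_3(F)+\lambda\Gamma_2(F)\ge\alpha\big(\Gamma_2(F)+\lambda\Gamma(F)\big)\ge0 .$$
Then every smooth positive probability density $f$ satisfies
\begin{equation}\label{eq:lsi}
\Ent(f)\le\frac1{2\alpha}\int\frac{\Gamma(f)}f\,d\mu .
\end{equation}
\end{proposition}

\begin{proof}
The derivative of $t\mapsto P_t\big(Q(P_{s-t}F)\big)$ is $2P_t\big((\Gamma_3+\lambda\Gamma_2)(P_{s-t}F)\big)$. The hypothesis therefore gives $Q(P_sF)\le e^{-2\alpha s}P_s(Q(F))$. This is \eqref{eq:BL2s} for $m=1$ and $c_1=e^{2\alpha s}$. By Theorem~\ref{th:abs}, $\Ent(P_sf)\le e^{-2\alpha s}\Ent(f)$. It remains to differentiate at $s=0$.
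\end{proof}

While $\Gamma_2$ involves only the Ricci tensor, $\Gamma_3$ involves the whole curvature tensor $R$. We write $(e_a)$ for an orthonormal basis of the tangent space.

\begin{theorem}\label{th:lsi}
Let $E$ be a compact connected Riemannian manifold with non-negative sectional curvature and $\Ric=\rho\,\Id$, $\rho>0$. Let $\sigma\ge0$ be such that $\sum_{a,b}|R(e_a,e_b)\xi|^2\ge\sigma|\xi|^2$ for every tangent vector $\xi$. Then the normalized volume satisfies \eqref{eq:lsi} with
$$\alpha=\frac12\Big(\rho+\sqrt{\rho^2+\tfrac43\sigma}\Big).$$
In particular, on a compact connected simple Lie group with a bi-invariant metric, \eqref{eq:lsi} holds with $\alpha=\frac{3+\sqrt{21}}6\,\rho>1.26\,\rho$.
\end{theorem}

\begin{proof}
Take $L=\Delta$ and let $H=\nabla^2F$, so that $\Gamma_2(F)=|H|^2+\rho\,\Gamma(F)$. At a given point, choose $(e_a)$ to be an eigenbasis of $H$, with eigenvalues $h_a$. Let $K_{ab}$ be the sectional curvature of the plane spanned by $e_a$ and $e_b$. When the Ricci tensor is parallel, the Hessian intertwines $\Delta$ with the Lichnerowicz Laplacian \cite{Li}. This gives
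$$\tfrac12\Delta|H|^2-\langle H,\nabla^2\Delta F\rangle=|\nabla H|^2+2\rho\sum_a h_a^2-2\sum_{a\ne b}K_{ab}h_ah_b=|\nabla H|^2+\sum_{a\ne b}K_{ab}(h_a-h_b)^2 .$$
Since $K_{ab}\ge0$, we obtain $\Gamma_3(F)\ge|\nabla H|^2+\rho\,\Gamma_2(F)$.

Next we bound $|\nabla H|$ from below. The tensor $S_{abc}=(\nabla_aH)_{bc}$ is symmetric in $b$ and $c$, so
$$0\le\sum_{a,b,c}(S_{abc}+S_{bca}+S_{cab})^2=3|S|^2+6\sum_{a,b,c}S_{abc}S_{bac}.$$
Combining this with the Ricci identity, we get
$$\sigma\,\Gamma(F)\le\sum_{a,b}|R(e_a,e_b)\nabla F|^2=\sum_{a,b,c}(S_{abc}-S_{bac})^2\le3|S|^2 .$$
Thus $\Gamma_3\ge\rho\,\Gamma_2+\frac\sigma3\,\Gamma$. Set $\lambda=\alpha-\rho\ge0$. Then $\alpha\lambda=\sigma/3$, so that $\Gamma_3+\lambda\Gamma_2\ge\alpha(\Gamma_2+\lambda\Gamma)$, and Proposition~\ref{prop:G3} applies.

On a simple Lie group we may assume, by scaling, that the metric is the opposite of the Killing form. Then $\rho=1/4$, the sectional curvature is non-negative, and $R(A,B)\xi=-\frac14[[A,B],\xi]$. Moreover $\sum_a|[e_a,\xi]|^2=|\xi|^2$, or equivalently $\sum_{a,b}[e_a,e_b]\otimes[e_a,e_b]=\Id_\g$. Hence $\sum_{a,b}|R(e_a,e_b)\xi|^2=\frac1{16}|\xi|^2$, and we can take $\sigma=\rho^2$.
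\end{proof}

On $SO(n)$, $n\ge5$, with the Hilbert-Schmidt metric, one has $\rho=(n-2)/4$. By Herbst's argument \cite[Chapter~5]{BGL}, every $1$-Lipschitz function $\phi$ satisfies
$$\mu\Big(\phi\ge\int\phi\,d\mu+r\Big)\le\exp\Big(-\frac{3+\sqrt{21}}{6}\cdot\frac{(n-2)\,r^2}8\Big),\qquad r\ge0 .$$
The usual bound, derived from Ricci curvature, is $\exp(-(n-2)r^2/8)$. We do not expect the factor $\frac{3+\sqrt{21}}6$ to be optimal. Since the spectral gap is $(n-1)/2$, the best factor in the logarithmic Sobolev inequality is asymptotically at most $2$.

\end{document}
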